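\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand\unnumberedfootnote[1]{%
  \begingroup
  \renewcommand{\thefootnote}{}%
  \footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup}

\newcommand{\E}{\mathbb E}
\newcommand{\Pw}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\tti}{\xrightarrow{t\to\infty}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{\LARGE A short proof of the phase transition in the\\ partial
  duplication random graph with edge deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\unnumberedfootnote{\emph{AMS subject classification.} {\tt 05C80}
  (Primary), {\tt 60J25} (Secondary).}
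\unnumberedfootnote{\emph{Keywords and phrases.} Random graph;
  isolated vertices; duality; change of measure}

\vspace*{-5ex}

\begin{abstract}
  \noindent
  We consider a random graph which grows by duplication of vertices,
  where a copy inherits each edge with probability $p$, and which
  loses each edge at rate $\delta$. Hermann and Pfaffelhuber found the
  limit of its degree distribution, as well as the rate at which the
  expected frequency of non-isolated vertices decays. We give a short,
  self-contained proof of their theorem. All three regimes are
  obtained from the law of large numbers for a Poisson process, run at
  three different rates. Neither branching processes nor large
  deviation theorems nor stationary distributions are needed. The
  proof also identifies the constant in the precise asymptotics as the
  mean of an explicit random variable, and shows that it vanishes on
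  one boundary curve, where the original statement must be corrected.
\end{abstract}

\section{Introduction}
Random graphs which grow by duplication serve as models for networks
of interacting genes or proteins (see e.g.\ \citealp{Bhan2002} and
\citealp{Chung2003}). In the partial duplication graph, a new vertex
picks a parent at random and is joined to each neighbor of the parent
with probability $p$. \cite{HP2016} showed that the frequency of
isolated vertices tends to~1 precisely if $pe^p\leq1$. The degrees of
the remaining vertices were studied by \cite{Jordan2018} for $p<1/e$,
and by \cite{BarbourLo2022} for $pe^p>1$. For isolated vertices in
related models with loss of edges, see \cite{LRZ2025}.

This paper is concerned with the model of \cite{HP2019}, in which
edges are in addition removed at rate $\delta$. Their main result,
Theorem~1, divides the $p$-$\delta$-plane into three regions. In two
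of them, the expected frequency of non-isolated vertices tends to~0,
with different formulas for the exponential rate, and in the third it
has an explicit positive limit. Their proof passes from the graph to a
birth-death process with disasters, and from there to a piecewise
deterministic process $X$. The asymptotics are then taken from
\cite{HP2020}, where they rest on large deviations and on the theory
of regenerative processes.

We keep the process $X$, but need much less information about it: a
differential equation for its moments, and the growth rate of
$\int_0^tX_s\,ds$, which comes from the law of large numbers. The
theorem is stated in Section~\ref{S:model}, where we also explain two
corrections to its first part (Remark~\ref{rem:corr}) and say which
ideas are borrowed (Remark~\ref{rem:previous}).
Section~\ref{S:proof} contains the complete proof, which relies on no
result from the papers cited above.

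\section{Model and main result}
\label{S:model}

\begin{definition}[The graph process]\label{def:PD}
  Fix $p\in(0,1)$, $\delta\geq0$ and a deterministic finite simple
  graph $G_0$ with vertex set $V_0\neq\emptyset$. The Markov process
  $PD(p,\delta)=(G_t)_{t\geq0}$ has the following transitions from a
  graph with $n$ vertices:
  \begin{itemize}
  \item[--] At rate $n+1$, a parent is drawn uniformly from the
    vertices, and a new vertex is added, which is joined to each
    neighbor of the parent independently with probability $p$.
  \item[--] Each edge disappears at rate $\delta$.
  \end{itemize}
  We write $F_k(t)$ for the fraction of vertices of $G_t$ with degree
  $k$, and set
  \[
    F(t):=(F_k(t))_{k=0,1,2,\ldots},\qquad F_+(t):=1-F_0(t),\qquad
    B_k(t):=\sum_{\ell\geq k}\binom\ell kF_\ell(t).
  \]
\end{definition}

\noindent
The process does not explode, since the number of vertices plus one is
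a Yule process and only finitely many deletions fit between two
duplications. All processes are taken to be right-continuous. The
following auxiliary process enters both the statement and the proof of
the theorem. The lemma is proved in Section~\ref{ss:dual}.

\begin{lemma}[Duality]\label{lem:dual}
  Let $X=(X_t)_{t\geq0}$ be the $[0,1]$-valued process with $X_0=1$
  which is multiplied by $p$ at the jump times of a unit rate Poisson
  process $N$, and solves $\dot X=pX(1-X)-\delta X$ between these
  times. Then, for every initial graph and all $t\geq0$ (with
  $0^0:=1$),
  \begin{align}\label{eq:dual}
    \E[F_0(t)]=\sum_{k\geq0}F_k(0)\,\E[(1-X_t)^k].
  \end{align}
\end{lemma}

\begin{theorem}[Limit of the degree distribution; \citealp{HP2019}]
  \label{T1}
  Assume that $G_0$ has at least one edge. There is a random variable
  $F_0(\infty)$ such that, almost surely and componentwise,
  $F(t)\tti(F_0(\infty),0,0,\ldots)$. Moreover:
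  \begin{enumerate}
  \item For $\delta\geq p-p\log\frac1p$, we have $F_0(\infty)=1$
    almost surely and
    \[
      e^{t(1+\delta-2p)}\,\E[F_+(t)]\tti
      c:=B_1(0)\exp\Big(-p\int_0^\infty\frac{\E[X_s^2]}{\E[X_s]}\,ds\Big).
    \]
    If $\delta>p-p\log\frac1p$, then $c\in(0,B_1(0))$, and so
    $\E[F_+(t)]\sim ce^{-t(1+\delta-2p)}$. If $\delta=p-p\log\frac1p$,
    then $c=0$.
  \item For $p-\log\frac1p\leq\delta\leq p-p\log\frac1p$, we have
    $F_0(\infty)=1$ almost surely and, with
    $\gamma:=(\log\frac1p)/(p-\delta)$,
    \[
      -\tfrac1t\log\E[F_+(t)]\tti1-\tfrac1\gamma(1+\log\gamma).
    \]
  \item For $\delta<p-\log\frac1p$, the limit $F_0(\infty)$ is not
    almost surely constant, and (an empty product being~1)
    \[
      \E[F_0(\infty)]=1-\Big(1-\frac\delta p-\frac1p\log\frac1p\Big)
      \sum_{k\geq1}B_k(0)(-1)^{k-1}
      \prod_{\ell=1}^{k-1}\Big(1-\frac\delta p-\frac{1-p^\ell}{p\ell}\Big).
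    \]
  \end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rem:corr}
  Theorem~\ref{T1} agrees with Theorem~1 in the arXiv version of
  \cite{HP2019}, except for two necessary changes in~1.
  \begin{enumerate}
  \item The factor $B_1(0)$ is missing from the formula for $c$ in
    their statement. It does appear in their proof.
  \item They assert $\E[F_+(t)]\sim ce^{-t(1+\delta-2p)}$ with $c>0$
    also on the curve $\delta=p-p\log\frac1p$, although their
    Lemma~3.4, on which this is based, assumes strict inequality. We
    show that the assertion is false on this curve. The exponential
    rate there is still $1+\delta-2p$, as is seen from 2.\ with
    $\gamma=1/p$.
  \end{enumerate}
\end{remark}

\begin{remark}[Connection to previous work]\label{rem:previous}
  Lemma~\ref{lem:dual}, the submartingale property of $F_0$ and the
  moment equation \eqref{eq:moments} are all in \cite{HP2019}. The
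  explicit solution \eqref{eq:X} is used by \cite{HP2020} for lower
  bounds on moments, and the recursion \eqref{eq:rec} appears there
  for the moments of the stationary law of $X$. Conditioning on the
  times of disasters goes back at least to \cite{BuehlerPuri1989}.
  Exponential changes of measure such as \eqref{eq:tilt} are a
  standard tool for branching processes in random environment, where
  the same regimes occur; see \cite{GKV2003} and, closest to our
  setting, \cite{BPS2013}. With more work, these papers also find
  polynomial corrections for their models, including a factor
  $t^{-1/2}$ in the analogue of the case $\delta=p-p\log\frac1p$.
  Reading off a time average from the growth of a logarithm is a
  classical device for logistic and Lotka--Volterra equations.

  The savings come from the following places. The duality is checked
  directly on the graph, so no birth-death process appears. Since
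  $\E[F_+(t)]$ is known in advance to converge, its limit can be
  computed from time averages. This makes it unnecessary to show that
  $X$ has a stationary law or converges to it, and the critical case
  $\delta=p-\log\frac1p$ needs no separate treatment. Part~1 becomes
  an instance of bounded convergence, in place of a comparison of the
  large deviation rates of $\E[X_t]$ and $\E[X_t^2]$, and both bounds
  in part~2 come from one identity. We also include an argument for
  the randomness of $F_0(\infty)$, which is not spelled out in
  \cite{HP2019}.
\end{remark}

\section{Proof of Theorem~\ref{T1}}
\label{S:proof}
There are two observations behind the proof. First, $\E[F_+(t)]$ is
the mean of a polynomial in $X_t$ (Section~\ref{ss:dual}). Second,
$pX$ is the logarithmic derivative of an increasing process whose
growth rate is given by the law of large numbers for $N$
(Section~\ref{ss:X}). They are combined in Section~\ref{ss:end}.

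\subsection{The duality}\label{ss:dual}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
  The generator of $X$ acts on polynomials by
  \begin{align}\label{eq:gen}
    \cG f(x)=f(px)-f(x)+\big(px(1-x)-\delta x\big)f'(x).
  \end{align}
  For $x\in[0,1]$ and a graph $G$ with $n$ vertices and degrees $d_v$,
  let $H(G,x):=\frac1n\sum_v(1-x)^{d_v}$ and $H':=\partial_xH$. We
  claim that the generator of $PD(p,\delta)$ maps $H(\cdot,x)$ to
  $K(\cdot,x)$, where $K(G,\cdot):=\cG H(G,\cdot)$.

  Let $G^+$ arise from $G$ by one duplication. Given that the parent
  has degree $d$, the degree of the new vertex is binomial with
  parameters $d$ and $p$, so its summand has mean $(1-px)^d$. An old
  vertex $v$ gains an edge with probability $pd_v/n$, which lowers its
  summand by $x(1-x)^{d_v}$. Therefore,
  \[
    (n+1)\,\E[H(G^+,x)]=nH(G,x)+H(G,px)+px(1-x)H'(G,x).
  \]
  Duplications occur at rate $n+1$, so their contribution to the
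  generator is this expression minus $(n+1)H(G,x)$. Next, $v$ loses an
  edge at rate $\delta d_v$, which raises its summand by
  $x(1-x)^{d_v-1}$. Hence deletions contribute $-\delta xH'(G,x)$, and
  the claim follows.

  Since $d_vx(1-x)^{d_v-1}$ is a binomial probability, $|xH'|\leq1$,
  and both $H$ and $K$ are bounded. Take the graph process and $X$
  independent, and let $u(s,t):=\E[H(G_s,X_t)]$. By Dynkin's formula,
  applied to one process at a time, both partial derivatives of $u$
  equal $\E[K(G_s,X_t)]$, which is continuous in $(s,t)$ by bounded
  convergence. Thus $s\mapsto u(s,t-s)$ is constant. As
  $H(G_t,1)=F_0(t)$, the equality $u(t,0)=u(0,t)$ is \eqref{eq:dual}.
\end{proof}

\noindent
We will mostly use \eqref{eq:dual} in the form
\begin{align}\label{eq:phi}
  \E[F_+(t)]=\E[X_t\varphi(X_t)],\qquad
  \varphi(x):=\sum_{k\geq1}F_k(0)\frac{1-(1-x)^k}{x}
  =\sum_{k\geq1}B_k(0)(-x)^{k-1}.
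\end{align}
The sums are finite, and the fraction equals $\sum_{j=0}^{k-1}(1-x)^j$.
Since $G_0$ has an edge, this gives
\begin{align}\label{eq:phibounds}
  0<F_+(0)\leq\varphi(x)\leq\varphi(0)=B_1(0),\qquad x\in[0,1].
\end{align}

\subsection{Properties of the process $X$}\label{ss:X}
For $\theta\geq0$, let
\[
  g(\theta):=1-(p-\delta)\theta-p^\theta,\qquad\text{so that}\qquad
  g'(\theta)=\delta-p+p^\theta\log\tfrac1p .
\]
The three cases of Theorem~\ref{T1} are $g'(1)\geq0$, then
$g'(1)\leq0\leq g'(0)$, and finally $g'(0)<0$. Inserting $f(x)=x^k$ in
\eqref{eq:gen}, we find
\begin{align}\label{eq:moments}
  \tfrac d{dt}\E[X_t^k]=-g(k)\E[X_t^k]-pk\,\E[X_t^{k+1}],\qquad k=1,2,\ldots
\end{align}
Moreover, $X$ is given explicitly by
\begin{align}\label{eq:X}
  X_t=\frac{e^{S_t}}{A_t},\qquad\text{where}\quad
  S_t:=(p-\delta)t-N_t\log\tfrac1p,\quad A_t:=1+p\int_0^te^{S_s}ds.
\end{align}
Indeed, this quotient starts in~1, is multiplied by $p$ when $N$
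jumps, and satisfies $\dot X=(p-\delta)X-pX^2$ otherwise. In
particular, $0<X_t\leq e^{S_t}$ and $\log A_t=p\int_0^tX_s\,ds$.

Write $\Pw^\theta$ and $\E^\theta$ for probability and expectation
when $N$ has rate $p^\theta$ instead of~1, with $S$, $A$ and $X$ still
defined by \eqref{eq:X}. Thus $\Pw^0=\Pw$. On $[0,t]$, the law of a
Poisson process with rate $\lambda$ has density
$\lambda^{N_t}e^{(1-\lambda)t}$ with respect to the one with rate~1,
and for $\lambda=p^\theta$ this density is
$e^{\theta S_t+tg(\theta)}$. So, for measurable $f\geq0$,
\begin{align}\label{eq:tilt}
  e^{tg(\theta)}\E[f(X_t)]=\E^\theta[e^{-\theta S_t}f(X_t)].
\end{align}

\begin{lemma}[Growth rates]\label{lem:lln}
  For every $\theta\geq0$, we have $\Pw^\theta$-almost surely
  \[
    \tfrac1tS_t\tti-g'(\theta),\qquad
    \tfrac1t\log A_t\tti\max\{-g'(\theta),0\}.
  \]
\end{lemma}

\begin{proof}
  The first limit is the law of large numbers $N_t/t\to p^\theta$. It
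  implies $\frac1t\sup_{s\leq t}S_s\to\max\{-g'(\theta),0\}$. Since
  $S$ has slope less than~1 and only jumps downwards, $S_s\geq S_t-1$
  for $s\in[t-1,t]$. Hence, for $t\geq1$,
  \begin{align}\label{eq:sandwich}
    \max\{1,pe^{S_t-1}\}\leq A_t\leq(1+t)\exp\Big(\sup_{s\leq t}S_s\Big),
  \end{align}
  which gives the second limit.
\end{proof}

\subsection{Conclusion of the proof}\label{ss:end}

\noindent\emph{Step 1: Almost sure convergence.}
Let $(\cF_t)_{t\geq0}$ be the filtration of the graph process. By the
Markov property and Lemma~\ref{lem:dual},
\[
  \E[F_0(t+s)\mid\cF_t]=F_0(t)+\sum_{k\geq1}F_k(t)\,\E[(1-X_s)^k].
\]
So $(F_0(t))_{t\geq0}$ is a bounded submartingale, and converges
almost surely and in mean to some $F_0(\infty)$. Taking $s=1$, we get
for $k\geq1$
\[
  F_k(t)\,\E[(1-X_1)^k]\leq\E[F_0(t+1)\mid\cF_t]-F_0(t)
  \leq\E[F_0(\infty)\mid\cF_t]-F_0(t).
\]
Almost surely, this holds for all rational $t$, and by L\'evy's upward
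theorem the right hand side tends to $F_0(\infty)-F_0(\infty)=0$ along
the rationals. Also $\E[(1-X_1)^k]>0$, because
$\Pw(X_1<1)\geq\Pw(S_1<0)>0$. As $F_k$ is right-continuous,
$F_k(t)\to0$ almost surely.

\medskip
\noindent\emph{Step 2: The limit $F_0(\infty)$.}
Consider the time averages
$\mu_k:=\lim_{t\to\infty}\frac1t\int_0^t\E[X_s^k]\,ds$. Recall that
$\frac1t\int_0^tX_s\,ds=\frac1{pt}\log A_t$, which lies in $[0,1]$. By
Lemma~\ref{lem:lln} with $\theta=0$ and bounded convergence, $\mu_1$
exists and
\[
  \mu_1=\max\Big\{1-\frac\delta p-\frac1p\log\frac1p,\,0\Big\}.
\]
Now integrate \eqref{eq:moments} over $[0,t]$ and divide by $t$. The
left hand side is then at most $1/t$ in absolute value. By induction,
all $\mu_k$ exist, and
\begin{align}\label{eq:rec}
  \mu_{k+1}=-\frac{g(k)}{pk}\,\mu_k
  =\Big(1-\frac\delta p-\frac{1-p^k}{pk}\Big)\mu_k.
\end{align}
By Step~1, $\E[F_+(t)]$ converges to $1-\E[F_0(\infty)]$, and hence so
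does its time average. From \eqref{eq:phi} and \eqref{eq:rec},
\[
  1-\E[F_0(\infty)]=\mu_1\sum_{k\geq1}B_k(0)(-1)^{k-1}
  \prod_{\ell=1}^{k-1}\Big(1-\frac\delta p-\frac{1-p^\ell}{p\ell}\Big).
\]
In cases 1.\ and 2., $\mu_1=0$, and therefore $F_0(\infty)=1$ almost
surely. In case~3., we have obtained the asserted formula.

Suppose, in case~3., that $F_0(\infty)$ equals a constant $a$ almost
surely. Taking time averages in \eqref{eq:phi} and using
\eqref{eq:phibounds}, we see that $1-a\geq F_+(0)\mu_1>0$. Also,
$F_0(1)\leq a$ almost surely by the submartingale property. But for
every $m$, there is a positive probability that exactly $m$ vertices
are added during $[0,1]$ and that none of them receives an edge. On
this event $F_0(1)\geq m/(m+|V_0|)$, a contradiction for large $m$.
This completes the proof of~3.

\medskip
\noindent\emph{Step 3: The asymptotics in 1.}
We take $\theta=1$ and note that $g(1)=1+\delta-2p$. By
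\eqref{eq:phi}, \eqref{eq:X} and \eqref{eq:tilt},
\[
  e^{tg(1)}\E[F_+(t)]=\E^1[\varphi(X_t)/A_t],
\]
and $A_t\geq1$ increases to a limit $A_\infty\in(1,\infty]$. If
$g'(1)>0$, then $S_t/t$ has a negative limit under $\Pw^1$, so
$A_\infty<\infty$ and $X_t\to0$ almost surely. If $g'(1)=0$, then
$(S_n)_{n=0,1,\ldots}$ is a centered, non-degenerate random walk under
$\Pw^1$. Such a walk is almost surely unbounded above, so
$A_\infty=\infty$ by \eqref{eq:sandwich}. Either way, bounded
convergence yields
\[
  e^{tg(1)}\E[F_+(t)]\tti B_1(0)\,\E^1[1/A_\infty],
\]
and the limit lies in $(0,B_1(0))$ if $g'(1)>0$ and is~0 if $g'(1)=0$.
To see that it equals $c$, let $t\to\infty$ in
\[
  \E^1[1/A_t]=e^{tg(1)}\E[X_t]
  =\exp\Big(-p\int_0^t\frac{\E[X_s^2]}{\E[X_s]}\,ds\Big),
\]
where we have used \eqref{eq:tilt} and then \eqref{eq:moments} with
$k=1$.

\medskip
\noindent\emph{Step 4: The rate in 2.}
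Since $g'(1)\leq0\leq g'(0)$, there is $\xi\in[0,1]$ with $g'(\xi)=0$.
This means $p^\xi=1/\gamma$, whence
$(p-\delta)\xi=\frac1\gamma\log\gamma$ and
$g(\xi)=1-\frac1\gamma(1+\log\gamma)$. We take $\theta=\xi$ in
\eqref{eq:tilt} and obtain from \eqref{eq:phi}
\[
  e^{tg(\xi)}\E[F_+(t)]=\E^\xi[Y_t\,\varphi(X_t)],\qquad
  Y_t:=e^{-\xi S_t}X_t=X_t^{1-\xi}A_t^{-\xi}\leq1.
\]
So, by \eqref{eq:phibounds}, for every $\varepsilon>0$,
\[
  F_+(0)\,e^{-\varepsilon t}\,\Pw^\xi(Y_t\geq e^{-\varepsilon t})
  \leq e^{tg(\xi)}\E[F_+(t)]\leq B_1(0).
\]
By Lemma~\ref{lem:lln}, $\log Y_t=(1-\xi)S_t-\log A_t=o(t)$ holds
$\Pw^\xi$-almost surely, and the probability on the left tends to~1.
As $\varepsilon$ was arbitrary, $-\frac1t\log\E[F_+(t)]\to g(\xi)$.
\qed

\end{document}
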